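\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{PC}{Proposition C}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}

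\begin{document}

\title{On the smoothness of normalisers and B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B45, 14L15, 20G15}

\begin{abstract}
We give a short proof of a theorem of Herpel and Stewart: if a connected
reductive group $G$ in characteristic $p$ has a faithful representation of
dimension $d$ with $p>2^{2d}$, then every subspace of $\Lie(G)$ has smooth
normaliser in $G$.

For $G=\GL_n$, each tangent vector to the normaliser at the identity is tangent
to a subgroup of it defined by quadrics in at most $2n$ variables. B\'ezout's
inequality forces this subgroup to be smooth. The general case follows by
counting dimensions.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $H$ be an affine group scheme of finite type over an algebraically closed
field $k$. One always has $\dim H\leq\dim\Lie(H)$, and $H$ is smooth exactly
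when the two numbers agree. By Cartier's theorem they do so in characteristic
zero. In characteristic $p>0$ they may differ, even when $H$ is a stabiliser
in a connected reductive group $G$.

For centralisers in $G$ a mild hypothesis rules this out: by work of Richardson
\cite{Ric67}, Bate--Martin--R\"ohrle--Tange \cite{BMRT10} and Herpel
\cite{Her13}, it is enough that $p$ be very good. Normalisers demand much more
of $p$. They are the subject of the following theorem of Herpel and Stewart
\cite[Thm.~A]{HS16}, of which we give a new proof.

\begin{TA}
Let $G$ be a connected reductive group over $k$, and let $d$ be the least
dimension of a faithful representation of $G$. If $p>2^{2d}$, then $N_G(\h)$ is
smooth for every subspace $\h$ of $\g=\Lie(G)$. For $G=\GL_n$ it thus suffices
that $p>2^{2n}$.

Consequently, for each $r$ there is a number $c(r)$ such that the conclusion
holds for all $G$ of rank $r$ as soon as $p>c(r)$.
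\end{TA}

The proof in \cite[\S\S4--6]{HS16} has three parts. For $G=\GL_n$, the
nilpotent elements of $\n_\g(\h)$ are integrated using Serre's results on the
exponential map \cite{Ser98}. The semisimple elements are lifted to tori by
writing down an integral matrix of relations and estimating its elementary
divisors; this is the source of the number $2^{2n}$. Finally, smoothness is
carried down to other groups along a reductive pair, which is supplied by
\cite{BHMR11}. Later, Martin, Stewart and Topley \cite{MST18} proved a very
general smoothness theorem for stabilisers by means of Gr\"obner bases and the
Lefschetz principle. It yields the existence of $c(r)$, but no explicit bound.

We treat all elements of $\n_\g(\h)$ at once, and use neither exponentials, nor
lifts of tori, nor reductive pairs. Their place is taken by the following
effective form of Cartier's theorem, in which nothing is assumed about the
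group law.

\begin{TB}
Let $H$ be a group scheme over $k$ whose underlying scheme is cut out in
$\Aff^m$ by polynomials of degree at most $\delta$, where $\delta\geq1$.
If $p>\delta^m$, then $H$ is smooth.
\end{TB}

The condition $g\h g^{-1}\subseteq\h$ is quadratic in the pair $(g,g^{-1})$.
Applied directly to a normaliser in $\GL_n$, Theorem~B would therefore give the
bound $2^{2n^2}$. But smoothness can be tested on one tangent vector $x$ at a
time, and for this we need only those $g$ which are polynomials in $x$. By the
Cayley--Hamilton theorem, at most $2n$ variables remain. This is the whole proof
of the next result.

\begin{PC}
Let $\dim V=n$ and $p>2^{2n}$. For any subspaces $\h_1,\dots,\h_t$ of $\gl(V)$,
the group scheme $\bigcap_i N_{\GL(V)}(\h_i)$ is smooth.
\end{PC}

For $G\subseteq\GL(V)$ we apply Proposition~C to the two subspaces $\g$ and
$\h$, and Theorem~A follows by counting dimensions.

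\begin{remarks}
(a). The two ingredients of Theorem~B are classical. One is B\'ezout's
inequality. The other is the use of derivations to control nilpotent functions,
as in the usual proofs of Cartier's theorem \cite[\S11]{Mum70},
\cite[\S11.4]{Wat79}. For finite $H$ the latter gives the familiar fact that a
group scheme of length less than $p$ is smooth, which Tziolas \cite[\S3]{Tzi15}
combines with a bound on lengths to treat automorphism groups of surfaces.
A non-effective counterpart of Theorem~B is proved in \cite{MST18}.

(b). Lemma~\ref{inner} is a standard argument for showing that derivations are
inner, and the comparison of tangent spaces for $G$ and $\GL(V)$ goes back to
\cite{Ric67}. We have not seen the reduction to polynomials in $x$, or its
combination with a degree bound, used for this problem before.
\end{remarks}

\section{Notation and preliminaries}\label{sec:prelim}

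From now on $k$ is algebraically closed of characteristic $p>0$. Group schemes
are affine and of finite type over $k$, and intersections are scheme-theoretic,
so that $\Lie(H\cap K)=\Lie(H)\cap\Lie(K)$. Reductive groups are smooth, and a
representation $G\to\GL(V)$ is \emph{faithful} if it is a closed embedding.

We need two general facts about a group scheme $H$. Its reduced subscheme
$H_\red$ is a smooth subgroup of the same dimension, containing every smooth
closed subgroup of $H$. Its module of differentials $\Omega_{k[H]/k}$ is free
over $k[H]$; see \cite[\S11.3]{Wat79}.

If $\h$ is a subspace of $\g=\Lie(G)$, then $N_G(\h)$ is the closed subgroup
scheme of $G$ whose points in a commutative $k$-algebra $S$ are
\[
N_G(\h)(S)=\{g\in G(S):\Ad(g)(\h\otimes S)\subseteq\h\otimes S\}.
\]
The inclusion is automatically an equality, since an invertible block
triangular matrix over $S$ has invertible diagonal blocks. Taking $S$ to be the
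dual numbers shows that the Lie algebra of $N_G(\h)$ is
$\n_\g(\h)=\{x\in\g:[x,\h]\subseteq\h\}$. We write $\fc_\g(\h)$ for the
centraliser of $\h$ in $\g$.

Lastly, we recall B\'ezout's inequality for an isolated zero (see for instance
\cite[\S12.3]{Ful98}). A proof is included for the reader's convenience.

\begin{lemma}\label{bezout}
Let $P$ be the local ring of $\Aff^m$ at the origin, and let $I$ be a proper
ideal of finite codimension in $P$, generated by polynomials of degree at most
$\delta$. Then $\dim_k P/I\leq\delta^m$.
\end{lemma}

\begin{proof}
Choose $k$-linear combinations $f_1,\dots,f_m$ of the generators, with $f_i$
outside every minimal prime of $(f_1,\dots,f_{i-1})$. This is possible because
$k$ is infinite and these primes, having height less than $m$, do not contain
$I$. The $f_i$ form a system of parameters of the regular local ring $P$, hence
a regular sequence \cite[Thms.~17.4 and 17.8]{Mat86}.

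Put $P_i=P/(f_1,\dots,f_i)$, and let $v_i(j)$ be the dimension of the image in
$P_i$ of the polynomials of degree at most $j$, with $v_i(j)=0$ for $j<0$.
Multiplication by $f_i$ is injective on $P_{i-1}$, so
$v_i(j)\leq v_{i-1}(j)-v_{i-1}(j-\delta)$. For real $0<z<1$ it follows that
\[
(1-z)\sum_j v_m(j)z^j\leq(1-z)(1-z^\delta)^m\sum_j v_0(j)z^j
=\Bigl(\frac{1-z^\delta}{1-z}\Bigr)^m\leq\delta^m .
\]
As $z\to1$, the left-hand side tends to the eventual value of $v_m(j)$, which
is $\dim_k P_m\geq\dim_k P/I$.
\end{proof}

\section{An effective form of Cartier's theorem: Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
After a translation of $\Aff^m$, the identity of $H$ is the origin. Let
$(\cO,\m)$ be the local ring of $H$ there, and put
\[
q=\dim\cO=\dim H,\qquad s=\dim_k\m/\m^2=\dim\Lie(H).
\]
Suppose that $H$ is not smooth, so that $s>q$. We show that $p\leq\delta^m$.

There are linear forms $\ell_1,\dots,\ell_s$ on $\Aff^m$ which give a basis of
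$\m/\m^2$ and for which $Q=\cO/(\ell_1,\dots,\ell_q)$ is finite-dimensional.
Indeed, it suffices to take each $\ell_i$ independent of its predecessors
modulo $\m^2$, and outside those minimal primes of
$(\ell_1,\dots,\ell_{i-1})\cO$ which differ from $\m$. As the linear forms
generate $\m$, this excludes only finitely many proper subspaces.

The $\cO$-module $\Omega_{\cO/k}$ is free, and its reduction modulo $\m$ is
$\m/\m^2$. By Nakayama's lemma it has basis $\dd\ell_1,\dots,\dd\ell_s$. So
there is a $k$-derivation $D$ of $\cO$ with
\[
D\ell_1=\dots=D\ell_q=0,\qquad D\ell_s=1.
\]
It preserves the ideal $(\ell_1,\dots,\ell_q)$, and so acts on $Q$. The image
$u$ of $\ell_s$ in $Q$ is nilpotent; let $a\geq1$ be minimal with $u^a=0$. Then
$0=D(u^a)=au^{a-1}$, whence $p$ divides $a$. Since $1,u,\dots,u^{a-1}$ are
linearly independent, we have $p\leq\dim_kQ$.

On the other hand, Lemma~\ref{bezout}, applied to the equations of $H$ together
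with $\ell_1,\dots,\ell_q$, gives $\dim_kQ\leq\delta^m$.
\end{proof}

\section{The general linear group: Proof of Proposition C}

\begin{proof}[Proof of Proposition C]
Put $N=\bigcap_iN_{\GL(V)}(\h_i)$ and let $x\in\Lie(N)$. Let $A=k[x]$ be the
unital associative subalgebra of $\End(V)$ generated by $x$. By the
Cayley--Hamilton theorem, $\dim A\leq n$ and the group scheme $A^\times$ of
units of $A$ equals $A\cap\GL(V)$. Thus $A^\times$ is a closed subgroup of
$\GL(V)$ with Lie algebra $A$. Setting $H=N\cap A^\times$, we have
$x\in\Lie(H)$.

The map $g\mapsto(g,g^{-1})$ identifies $H$ with the closed subscheme of the
affine space $A\times A$ consisting of the pairs $(a,b)$ such that
\[
ab=1\qquad\text{and}\qquad\varphi(ayb)=0
\quad\text{for all $i$, all $y\in\h_i$ and all $\varphi\in(\gl(V)/\h_i)^*$}.
\]
Indeed, it is a bijection on points with values in any $k$-algebra. These are
equations of degree at most $2$ in at most $2n$ variables. Since $p>2^{2n}$,
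Theorem~B shows that $H$ is smooth.

Hence $H\subseteq N_\red$, and so $x\in\Lie(N_\red)$. As $x$ was arbitrary,
$\dim\Lie(N)=\dim\Lie(N_\red)=\dim N$.
\end{proof}

\section{Reductive groups and the proof of Theorem A}

Reductivity is used through the following lemma.

\begin{lemma}\label{inner}
Let $G$ be a closed connected reductive subgroup of $\GL(V)$, and suppose that
$p>\max\{12,\dim V+1\}$. Then $\n_{\gl(V)}(\g)=\g+\fc_{\gl(V)}(\g)$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $G$ with Lie algebra $\ft$, let $R$ be the root
system and $\Delta$ a set of simple roots. Choose Chevalley root vectors
$e_\beta$ for $\beta\in R$, and put $h_\beta=[e_\beta,e_{-\beta}]\in\ft$. Note
that $h_\beta\neq0$, as $\dd\beta(h_\beta)=2$. The bound on $p$ has three
standard consequences (see \cite[\S\S11--13, 25]{Hum72} for the numerical
facts).
\begin{itemize}
\item[(i)] The $\dd\alpha\in\ft^*$ with $\alpha\in\Delta$ are linearly
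independent. For a component of $R$ of rank $l$ has Cartan determinant at most
$l+1\leq\dim V+1$, so the Cartan matrix is invertible modulo $p$.
\item[(ii)] The $\dd\beta$ with $\beta\in R\cup\{0\}$ are distinct. This
follows from (i), as the coefficients of a root with respect to $\Delta$ lie
between $-6$ and $6$.
\item[(iii)] The Lie algebra $\g$ is generated by $\ft$ and the $e_{\pm\alpha}$
with $\alpha\in\Delta$. For if $\beta$, $\gamma$ and $\beta+\gamma$ are roots,
then $[e_\beta,e_\gamma]=\pm j\,e_{\beta+\gamma}$ with $1\leq j\leq3$.
\end{itemize}

Let $y\in\n=\n_{\gl(V)}(\g)$. We alter $y$ by elements of $\g$ until it
centralises $\g$. Since $\ft$ acts diagonalisably on $\gl(V)$, we have
$\n=\fc_\n(\ft)+[\ft,\n]$, and $[\ft,\n]\subseteq\g$. So we may assume that
$[y,\ft]=0$. By (ii) there are then scalars $\lambda_\beta$ with
$[y,e_\beta]=\lambda_\beta e_\beta$. By (i), we may subtract an element of
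$\ft$ from $y$ to arrange that $\lambda_\alpha=0$ for all $\alpha\in\Delta$.
Now $0=[y,h_\alpha]=(\lambda_\alpha+\lambda_{-\alpha})h_\alpha$ gives
$\lambda_{-\alpha}=0$ as well, and $y$ centralises $\g$ by (iii).
\end{proof}

\begin{proof}[Proof of Theorem A]
Regard $G$ as a closed subgroup of $\GL(V)$ with $\dim V=d$. If $d\leq1$, then
$G$ is commutative and $N_G(\h)=G$. So let $d\geq2$; then $p>2^{2d}$ implies
the hypothesis of Lemma~\ref{inner}. Put
\[
M=N_{\GL(V)}(\g),\qquad N=M\cap N_{\GL(V)}(\h).
\]
Both $G$ and $N$ are subgroups of $M$, and $G\cap N=N_G(\h)$. By Proposition~C,
$N$ is smooth. As $\h\subseteq\g$, we have $\fc_{\gl(V)}(\g)\subseteq\Lie(N)$,
so Lemma~\ref{inner} gives $\Lie(M)=\g+\Lie(N)$.

The fibre over $1$ of the multiplication map $G\times N\to M$ is isomorphic to
$G\cap N$. Since $G\times N$ is equidimensional, the theorem on dimensions of
fibres yields
\begin{align*}
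\dim(G\cap N)&\geq\dim G+\dim N-\dim M\\
&\geq\dim\g+\dim\Lie(N)-\dim(\g+\Lie(N))\\
&=\dim(\g\cap\Lie(N))=\dim\Lie(G\cap N).
\end{align*}
Thus $N_G(\h)$ is smooth.

For the last assertion, as in \cite[\S1]{HS16}, one need only bound $d$ in terms
of $r$. Up to isomorphism there are finitely many root data of rank $r$. So
there is a finite list of split reductive group schemes over $\Z$ from which
every $G$ of rank $r$, over every $k$, is obtained by base change
\cite[II.1]{Jan03}. Being flat, affine and of finite type over $\Z$, these all
embed as closed subgroups of some $\GL_{d',\Z}$ \cite[1.4.5]{BT84}. Then
$d\leq d'$, and we may take $c(r)=2^{2d'}$.
\end{proof}

\section{Examples}

We end with two examples concerning the bounds. Neither is used above.

\begin{example}
The non-smooth group scheme $\mu_p$ is cut out in $\Aff^1$ by one polynomial of
degree $p$. So Theorem~B becomes false if $p=\delta^m$ is allowed.
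\end{example}

The second example shows that the bound in Proposition~C has to be exponential
in $n$. It is modelled on the Fibonacci example of \cite[\S11]{HS16}, which is
more delicate because it uses a single subalgebra. We replace the Fibonacci
recurrence by doubling; compare the small non-rectifiable subsets of $\Z/p\Z$
in \cite{Lev08}.

\begin{example}
Given any prime $p$, define $n$ by $2^{n-2}<p\leq2^{n-1}$. Put
$a_i=\lceil p/2^{n-i}\rceil$ for $1\leq i\leq n$. Then $a_1=1$, $a_2=2$,
$a_n=p$, and $a_{i+1}=2a_i-\epsilon_i$ with $\epsilon_i\in\{0,1\}$. Index the
matrix units $E_{i,j}$ of $\gl_n$ by residues modulo $n$. The normalisers of the
lines $kE_{i,i}$ intersect in the diagonal torus. For $1\leq i<n$, a point
$\diag(t_0,\dots,t_{n-1})$ of this torus normalises the line spanned by
$E_{i+1,i}+E_{i,\epsilon_i}$ exactly when $t_{i+1}t_{\epsilon_i}=t_i^2$. With
$u=t_1/t_0$, these conditions say that $t_i=t_0u^{a_i}$ for $1\leq i\leq n$.
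Since $t_n=t_0$, the last of them reads $u^p=1$. The normalisers of these
$2n-1$ lines therefore intersect in $\Gm\times\mu_p$, which is not smooth.
\end{example}

\end{document}
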